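# Inertial corrections to the escape of Lévy flights from bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a damped inertial particle driven by symmetric $\alpha$-stable noise and absorbed at the boundary of a bounded convex domain. Its mean first passage time (MFPT) is written exactly as the overdamped MFPT plus an inertial term. The weak-noise asymptotics of this term is derived for all $0<\alpha<2$ and in every dimension. It is of order $1$ for $\alpha<1$, of order $\ln(1/\sigma)$ for $\alpha=1$, and of order $\sigma^{1-\alpha}$ for $\alpha>1$, where $\sigma$ is the noise strength. For $\alpha\le1$ the coefficients are explicit. For $\alpha>1$ they are fixed by one constant, a Lévy counterpart of the Milne extrapolation length. The same method gives the correction to the splitting probability.

**A massive particle reacts to a kick with a delay, and a second kick can cancel an escape which the first one has started. Under Gaussian noise this effectively moves an absorbing wall outwards by a fixed distance. We prove that the picture survives under Lévy noise with stability index above one. For Cauchy noise the displacement gains a logarithmic factor. For still heavier tails the leading correction is generated in the whole domain and no displacement of the walls reproduces it.**

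## I. Introduction

The escape of an inertial particle is harder to describe than overdamped escape, because the position alone is not Markovian. For Gaussian noise without friction, the MFPT from an interval was found by Masoliver and Porrà [2]. With friction, the half-line problem was solved by Marshall and Watson [3], and weakly inertial exit times were studied by Hagan, Doering and Levermore [4]. There the wall is effectively displaced by the Milne length, which is proportional to $-\zeta(1/2)$.

Less is known for Lévy noise. The overdamped MFPT from an interval is due to Getoor [5]. Undamped motion on a half-line was treated by Profeta and Simon [6]. For damped motion, Hintze and Pavlyukevich [7] proved that one-sided passage times converge in law to overdamped ones as the noise weakens. Cesbron [8] derived the limiting fractional diffusion equation in convex domains with absorption. Both results concern the leading order only. A recent error bound for the small-mass limit [9] applies to invariant measures without boundaries.

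Capała and Dybiec [1] explored the damped escape from an interval by simulations and noted that no analytical solution for the MFPT was known. Among other things, they observed that the ordering of MFPTs in $\alpha$ reverses when the noise grows.

Here we treat their model analytically, in any smooth bounded convex domain. We prove the reversal and determine the first term by which the MFPT departs from the overdamped theory. To our knowledge this term has not been obtained for any $\alpha<2$. Two ingredients have precedents. Functions of position plus velocity are used in Ref. [8]. A change of subleading terms at $\alpha=1$ is known for discrete-time Lévy flights without inertia [10,11].

The model is defined in Sec. II, the results are stated in Sec. III, and Sec. IV summarizes them. The proofs are in the Appendices.

## II. Model

In the dimensionless units of Ref. [1], the position obeys
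$$\ddot x=-\dot x+\sigma\dot L,\qquad \mathbb E\,e^{ik\cdot L_t}=e^{-t|k|^\alpha},\qquad 0<\alpha<2. \tag{1}$$
Small $\sigma$ corresponds to weak noise, small mass, strong friction or a wide domain.

The motion takes place in a bounded open convex set $D\subset\mathbb R^d$ with $C^2$ boundary. Reference [1] has $D=(-1,1)$, for which boundary integrals are sums over $\pm1$. We write $\delta(z)$ for the distance to $\partial D$ and $n=n(\xi)$ for the inward normal at $\xi\in\partial D$. The exit time of $x$ is $\tau$, and the MFPT is $\mathcal T(x_0,v_0)=\mathbb E\tau$, where $v=\dot x$.

The process $L$ has generator $\mathcal L=-(-\Delta)^{\alpha/2}$ and jump density $\nu(w)\propto|w|^{-d-\alpha}$. The one-dimensional marginals of $\nu$ are $A|s|^{-1-\alpha}$. Two constants will recur:
$$A=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}{2},\qquad c_\alpha=\frac{\Gamma(1+\alpha/2)}{\Gamma(1-\alpha/2)}.$$

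If the noise were switched off, the particle would stop at $y=x+v$. This *rest point* performs a free Lévy flight, and the particle relaxes towards it:
$$y_t=y_0+\sigma L_t,\qquad x_t=e^{-t}x_0+\int_0^te^{-s}y_{t-s}\,ds. \tag{2}$$
Consequently,
$$|v_t|\le e^{-t}|v_0|+2\sigma\sup_{s\le t}|L_s|. \tag{3}$$
Moreover, $x_t-y_0+e^{-t}v_0$ is distributed as $\sigma s_tL_1$, where $s_t^\alpha=\int_0^t(1-e^{-r})^\alpha dr$.

Let $\rho$ be the exit time of $y$ from $D$. By convexity and Eq. (2), $\rho\le\tau$.

Let $K(y,z)$ be the Green function of $L$ in $D$. The overdamped MFPT at unit noise is $G(y)=\int_DK(y,z)\,dz$, and it vanishes outside $D$. For $y\in D$, the limits
$$g(\xi)=\lim_{z\to\xi}\frac{G(z)}{\delta(z)^{\alpha/2}},\qquad k(y,\xi)=\lim_{z\to\xi}\frac{K(y,z)}{\delta(z)^{\alpha/2}} \tag{4}$$
exist and are positive and continuous in $\xi\in\partial D$ (Appendix A).

Finally, for $x\in D$ and $y\notin\overline D$, let $t_0(x,y)$ be the exit time of the noiseless trajectory $y+(x-y)e^{-t}$.

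## III. Results

### A. Arbitrary noise strength

Put $f_{\mathcal T}=0$ in $D$, and
$$f_{\mathcal T}(y)=1+\int_DG(z)\,\nu(y-z)\,dz\qquad\text{outside }D. \tag{5}$$

**Proposition.** *For all $\sigma>0$, $x_0\in D$ and $v_0\in\mathbb R^d$,*
$$\mathcal T(x_0,v_0)=\sigma^{-\alpha}G(x_0+v_0)+\mathbb E\int_0^\tau f_{\mathcal T}(y_t)\,dt. \tag{6}$$
*Let $t_\sigma=\max\{\sigma^{-\alpha},\sigma^{-\alpha/(1+\alpha)}\}$. Then $\tau/t_\sigma$ has an exponentially bounded tail, uniformly in $\sigma,x_0,v_0$. For fixed $x_0$, the ratio $\mathcal T(x_0,0)/t_\sigma$ lies between two positive constants independent of $\sigma$.*

Thus inertia can only prolong the escape relative to the overdamped motion started at the rest point. The last statement proves the reversal seen in Ref. [1]. Given two stability indices, the smaller one yields the shorter $\mathcal T(x_0,0)$ for all sufficiently small $\sigma$, and the longer one for all sufficiently large $\sigma$.

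### B. Weak noise

Call a function $f$ *admissible* if it vanishes in $D$, is continuous outside $\overline D$, and satisfies
$$|f|\le C(1+\delta^{-\alpha/2}),\qquad \delta(y)^{\alpha/2}f(y)\to c_\alpha g_f(\xi)\quad\text{as }y\to\xi\text{ from outside}, \tag{7}$$
with $g_f$ continuous on $\partial D$. The function $f_{\mathcal T}$ is admissible with $g_f=g$. For admissible $f$, define
$$R_\sigma(x_0,y_0)=\mathbb E\int_0^\tau f(y_t)\,dt,\qquad H_f(y)=\Gamma\!\left(1+\tfrac\alpha2\right)^2\int_{\partial D}g_f(\xi)\,k(y,\xi)\,dS(\xi).$$

We also need two quantities from the parameter-free problem with $\sigma=1$ on $(0,\infty)$. The first is
$$W(a,b)=c_\alpha\,\mathbb E\int_0^\tau|y_t|^{-\alpha/2}\mathbf 1_{\{y_t<0\}}\,dt,\qquad x_0=a>0,\quad y_0=-b<0.$$
The second is $X_a=\int_0^\infty e^{-s}Z^\uparrow_s\,ds$, where $Z^\uparrow$ is the stable process started at $a$ and conditioned to stay positive.

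**Theorem.** *Let $f$ be admissible. Fix $x_0\in D$ and $y_0=x_0+v_0\in D$, and let $\sigma\to0$.*

*For $0<\alpha<1$,*
$$R_\sigma\to C_f(y_0)=\int_Ddz\int_{D^c}dy\;K(y_0,z)\,\nu(y-z)\,f(y)\,t_0(z,y). \tag{8}$$
*For $\alpha=1$,*
$$\frac{R_\sigma}{\ln(1/\sigma)}\to\frac{1+\ln4}{\pi}\,H_f(y_0). \tag{9}$$
*For $1<\alpha<2$,*
$$\sigma^{\alpha-1}R_\sigma\to\kappa_\alpha H_f(y_0), \tag{10}$$
*where the constant*
$$\kappa_\alpha=\frac{A}{\Gamma(1+\alpha/2)^2}\int_0^\infty\!\!\int_0^\infty\frac{a^{\alpha/2}\,\mathbb E\,W(X_a,b)}{(a+b)^{1+\alpha}}\,da\,db \tag{11}$$
*is positive, finite, and independent of $d$, $D$ and $f$.*

*If instead $y_0\notin\overline D$, then $R_\sigma\to f(y_0)\,t_0(x_0,y_0)$ for every $0<\alpha<2$.*

With $f=f_{\mathcal T}$ one has $R_\sigma=\mathcal T-\sigma^{-\alpha}G(y_0)$, and all the limits are positive. The orders are therefore exact.

The three regimes have a common origin. Exit jumps of the rest point which start at a depth $a$, with $\sigma\ll a\ll1$, contribute to the MFPT in proportion to $a^{-\alpha}da$. The bulk dominates for $\alpha<1$, and a layer of width $\sigma$ dominates for $\alpha>1$. At $\alpha=1$ all intermediate scales contribute equally.

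### C. Finite interval

For $D=(-1,1)$, the overdamped quantities are [5,12]
$$G(y)=\frac{(1-y^2)^{\alpha/2}}{\Gamma(1+\alpha)},\qquad K(y,z)=\frac{|y-z|^{\alpha-1}}{2^\alpha\Gamma(\alpha/2)^2}\int_0^{\frac{(1-y^2)(1-z^2)}{(y-z)^2}}\frac{s^{\alpha/2-1}\,ds}{\sqrt{1+s}}.$$
They give
$$g(\pm1)=\frac{2^{\alpha/2}}{\Gamma(1+\alpha)},\qquad k(y,\pm1)=\frac{2^{-\alpha/2}(1-y^2)^{\alpha/2}}{\Gamma(\alpha/2)\Gamma(1+\alpha/2)(1\mp y)}.$$
Hence $H_{f_{\mathcal T}}(y)=(1-y^2)^{\alpha/2-1}/\Gamma(\alpha)$. This is the derivative of Getoor's formula with respect to the half-width of the interval.

For $\alpha\ge1$ and $|y_0|<1$, the Theorem can therefore be written as
$$\mathcal T=\frac{\left[(1+\lambda)^2-(x_0+v_0)^2\right]^{\alpha/2}}{\sigma^\alpha\,\Gamma(1+\alpha)}+o(\lambda\sigma^{-\alpha}),\qquad
\lambda=\begin{cases}\kappa_\alpha\sigma,&\alpha>1,\\[2pt] \dfrac{1+\ln4}{\pi}\,\sigma\ln\dfrac1\sigma,&\alpha=1.\end{cases} \tag{12}$$
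Each wall is displaced by the extrapolation length $\lambda$.

For $\alpha<1$, Eq. (8) is a quadrature of explicit functions, with $t_0(z,y)=\ln[|y-z|/(|y|-1)]$. As a function of $y_0$, it is the Green potential of a positive density, whereas $H_f$ is $\alpha$-harmonic. It is thus not a displacement of the walls.

The splitting probability $\pi_R=\mathbb P(x_\tau=1)$ is handled in the same way. Its overdamped version [12] is
$$\Pi(y)=\frac{2^{1-\alpha}\Gamma(\alpha)}{\Gamma(\alpha/2)^2}\int_{-1}^y(1-s^2)_+^{\alpha/2-1}ds,$$
where the integrand is zero for $|s|>1$. For every $\sigma$ (Appendix A),
$$\pi_R=\Pi(y_0)-\sigma^\alpha\,\mathbb E\int_0^\tau f_\Pi(y_t)\,dt,\qquad f_\Pi(y)=\frac{A}{\alpha}\,\frac{\operatorname{sgn}y}{(y^2-1)^{\alpha/2}}\,\mathbf 1_{\{|y|>1\}}. \tag{13}$$
The function $f_\Pi$ is admissible, and $H_{f_\Pi}(y)=y\,\Pi'(y)$. For $|y_0|<1$ we obtain
$$\pi_R=\begin{cases}\Pi\big(y_0/(1+\lambda)\big)+o(\lambda),&\alpha\ge1,\\ \Pi(y_0)-\sigma^\alpha C_{f_\Pi}(y_0)+o(\sigma^\alpha),&\alpha<1,\end{cases}$$
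with the same $\lambda$ as in Eq. (12).

Finally, let $|y_0|>1$, so that the initial velocity alone suffices for the escape. Since $f_{\mathcal T}>1$, the MFPT does not tend to the noiseless flight time. For Cauchy noise, for example,
$$\mathcal T\to\frac{|y_0|}{\sqrt{y_0^2-1}}\,\ln\frac{|v_0|}{|y_0|-1}.$$
The particle is recaptured with a probability of order $\sigma^\alpha$, but it then stays for a time of order $\sigma^{-\alpha}$.

## IV. Summary and Conclusions

The MFPT of a damped Lévy-driven particle equals the overdamped MFPT at the rest point plus the positive term in Eq. (6). We have found the exact order and the coefficient of this term at weak noise, for all $0<\alpha<2$ and all bounded convex $C^2$ domains. The similarity between different stability indices, reported in Ref. [1] for $\sigma$ of order one, does not persist in this limit. Even the mechanism of the correction changes at $\alpha=1$.

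We have not obtained a closed form for $\kappa_\alpha$, nor for the MFPT at a fixed $\sigma$. The borderline initial condition $x_0+v_0\in\partial D$ is covered by Eq. (6), but not by the Theorem.

## Appendix A: Exact representation

Constants $C$ may depend on $\alpha$, $D$, $f$ and, in Appendices C and D, on $y_0$. They never depend on $\sigma$. We use the following published facts.

* **(F1)** For bounded $\varphi$, the function $\delta^{-\alpha/2}\int_DK(w,\cdot)\varphi(w)\,dw$ extends continuously to $\overline D$ [13]. Away from $y$, $K(y,\cdot)$ is comparable to $\delta^{\alpha/2}$ [12,14].
* **(F2)** The process $L$ started at $w$ leaves $D$ by a jump to the exterior of $\overline D$. The endpoints $(z,y)$ of this jump have density $K(w,z)\nu(y-z)$ [15].
* **(F3)** $\mathbb P(\sup_{s\le t}|L_s|>r)\le Ctr^{-\alpha}$ and $\mathbb P(\inf_{s\le t}L_s\cdot n>-a)\le Ca^{\alpha/2}t^{-1/2}$ [16].
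* **(F4)** The function $a^{\alpha/2}$ is invariant for the one-dimensional process killed on leaving $(0,\infty)$. Its Doob transform is $Z^\uparrow$ [17].

Fact (F1) implies Eq. (4). Indeed, averaging the mean value property over small balls around $y$ shows that, near $\partial D$, $K(y,\cdot)$ is the Green potential of a bounded function.

For any convex set, the region $\delta<u$ meets a ball $B$ of radius $r\ge u$ in a volume at most $Cur^{d-1}$. Hence, for $0\le\beta<1$,
$$\int_B\delta^{-\beta}\le Cr^{d-\beta},\qquad \sup_y\mathbb E\,\delta(y+L_t)^{-\beta}\le Ct^{-\beta/\alpha}. \tag{A1}$$
The second bound follows from the first by scaling, because the density of $L_1$ is at most $C(1+|w|)^{-d-\alpha}$.

*Size of $\tau$.* The product $\sigma s_{t_\sigma}$ is bounded below uniformly in $\sigma$. So $\mathbb P(x_{t_\sigma}\in D)\le1-p$ from every initial state, with some fixed $p>0$. The Markov property gives $\mathbb P(\tau>mt_\sigma)\le(1-p)^m$.

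For $v_0=0$, we have $\mathcal T\ge\mathbb E\rho=\sigma^{-\alpha}G(x_0)$. Also $|x_t-x_0|\le\sigma t\sup_{s\le t}|L_s|$, so that $\mathbb P(\tau\le t)\le C\sigma^\alpha t^{1+\alpha}\delta(x_0)^{-\alpha}$. These give the lower bound for $\sigma\le1$ and $\sigma\ge1$, respectively.

*Admissibility of $f_{\mathcal T}$.* Let $y$ be outside $D$, with $u=\delta(y)$. Since $G(z)\le C|y-z|^{\alpha/2}$, the integral in Eq. (5) is at most $Cu^{-\alpha/2}$. Substitute $z=y+uw$. As $y\to\xi$, dominated convergence gives
$$u^{\alpha/2}f_{\mathcal T}(y)\to g(\xi)\,A\int_1^\infty(s-1)^{\alpha/2}s^{-1-\alpha}ds=c_\alpha g(\xi).$$

*Equation (6).* For a test function $\varphi$, the symmetry of $K$, Dynkin's formula and (F2) give
$$\int G\,\mathcal L\varphi=\int_Ddw\int_DK(w,z)\,\mathcal L\varphi(z)\,dz=-\int_D\varphi+\int_{D^c}\varphi\,(G*\nu).$$
Thus $\mathcal LG=f_{\mathcal T}-1$ as distributions. Apply Dynkin's formula to mollifications of $G$. By Eq. (A1), the mollified integrands have mean absolute value at most $C(1+\sigma^{-\alpha/2}s^{-1/2})$ at time $s$, so we can pass to the limit. It follows that
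$$G(y_t)-\sigma^\alpha\int_0^t\big(f_{\mathcal T}(y_s)-1\big)\,ds$$
is a martingale.

Since $x$ is continuous, $\tau$ is predictable, and $y$ does not jump at $\tau$. By convexity $v_\tau\cdot n(x_\tau)\le0$. Hence $y_\tau\notin D$ and $G(y_\tau)=0$. Stopping at $\tau\wedge t$ and letting $t\to\infty$ proves Eq. (6).

*Equation (13).* Inside the interval $\mathcal L\Pi=0$. For $y>1$, integration by parts and a beta integral give
$$\mathcal L\Pi(y)=-\frac A\alpha\int_{-1}^1\frac{\Pi'(s)\,ds}{(y-s)^\alpha}=-f_\Pi(y),$$
and $y<-1$ follows by symmetry. There is no additional distribution supported at $\pm1$. Indeed, $\Pi$ is $\alpha/2$-Hölder, so pairing $\mathcal L\Pi$ with $\varphi((y\mp1)/\varepsilon)$ gives $O(\varepsilon^{1-\alpha/2})$. The martingale argument now applies, with $\Pi(y_\tau)=\mathbf 1_{\{x_\tau=1\}}$.

## Appendix B: Rest point outside the domain

From now on $\sigma\le1$. Put $\ell(s)=1+\ln(1+s)$. Both $\ell(s+s')$ and $\ell(ss')$ are at most $\ell(s)\ell(s')$.

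**Lemma 1.** *Let $\sigma=1$, and replace $D$ by any open convex set $\Omega\ne\mathbb R^d$. Put $\phi=(1+\delta^{-\alpha/2})\mathbf 1_{\Omega^c}$. Then $\tau<\infty$ almost surely, and*
$$\Big\|\int_0^\tau\phi(y_t)\,dt\Big\|_{L^2}\le C\,\ell\big(|v_0|+\operatorname{dist}(y_0,\Omega^c)\big),$$
*with $C$ depending only on $d$ and $\alpha$.*

*Proof.* Let $\Lambda=\inf\{t\ge1:L_t\cdot n\le-1\}$ and $\Xi=\sup_{t\le\Lambda}|L_t|$, for a unit vector $n$. By (F3), $\mathbb P(\Lambda>t)\le Ct^{-1/2}$. Taking $t=r^{2\alpha/3}$ gives $\mathbb P(\Xi>r)\le Cr^{-\alpha/3}$. So $\ell(\Xi)$ has all moments.

We split the motion into escape attempts. Set
$$S_0=\rho,\qquad\theta_j=\ell(|v_{S_j}|),\qquad S_{j+1}=\inf\{t\ge S_j+\theta_j:y_t\notin\Omega\}.$$
At time $S_j$, choose $n$ with $\Omega\subset\{w:(w-y_{S_j})\cdot n>0\}$. We have $e^{-\theta_j}|v_{S_j}|\le1$ and $\theta_j\ge1$. By the law of $x_t$ given in Sec. II, $x_{S_j+\theta_j}\notin\Omega$ with conditional probability at least some $p>0$. Therefore
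$$\mathbb P(\tau>S_j)\le(1-p)^j.$$

The time $S_{j+1}$ occurs no later than the first time after $S_j+\theta_j$ at which $(y_t-y_{S_j})\cdot n\le-\theta_j^{1/\alpha}$. Scaling and Eq. (3) give
$$\theta_{j+1}\le\ell\big(1+2\theta_j^{1/\alpha}\Xi_j\big),$$
where $\Xi_j$ is a copy of $\Xi$ independent of the past at $S_j$. Hence $\mathbb E\theta_{j+1}^4\le\frac12\mathbb E\theta_j^4+C$.

Likewise, a supporting half-space gives $|v_{S_0}|\le|v_0|+2\operatorname{dist}(y_0,\Omega^c)\,\Xi'$, with $\Xi'$ a copy of $\Xi$. Consequently,
$$\sup_j\|\theta_j\|_{L^4}\le C\,\ell\big(|v_0|+\operatorname{dist}(y_0,\Omega^c)\big).$$

Let $I_j$ be the integral of $\phi(y_t)$ over $[S_j,S_j+\theta_j]$. Outside these intervals $\phi(y_t)=0$. By Eq. (A1), $\sup_y\mathbb E_y\int_0^\theta\phi(y_t)\,dt\le C\theta$ for $\theta\ge1$. The Markov property then bounds the conditional second moment of $I_j$ by $2C^2\theta_j^2$. By the Cauchy–Schwarz inequality,
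$$\|I_j\mathbf 1_{\{\tau>S_j\}}\|_{L^2}\le C\|\theta_j\|_{L^4}(1-p)^{j/4}.$$
Summation over $j$ finishes the proof. ∎

Applying Lemma 1 to $\Omega=D/\sigma$ gives, for admissible $f$,
$$\Big\|\int_0^\tau|f(y_t)|\,dt\Big\|_{L^2}\le C\sigma^{-\alpha/2}\,\ell\Big(\frac{|v_0|+\operatorname{dist}(y_0,D^c)}{\sigma}\Big). \tag{B1}$$

**Lemma 2.** *For $x\in D$, $y\notin\overline D$ and $u=\delta(y)$,*
$$|R_\sigma(x,y)|\le C\big[1+(\sigma+u)^{-\alpha/2}\big]\,\ell\Big(\frac{|y-x|}{\sigma+u}\Big)^2. \tag{B2}$$
*Moreover, the following limits hold as $\sigma\to0$.*

*(a) If $x_\sigma\to x\in D$, then $R_\sigma(x_\sigma,y)\to f(y)t_0(x,y)$.*

*(b) Let $\xi\in\partial D$, $r\to0$, $p_\sigma\to p$, $p\cdot n=a>0$ and $q\cdot n=-b<0$. Then*
$$r^{\alpha/2}R_\sigma(\xi+rp_\sigma,\xi+rq)\to g_f(\xi)\times\begin{cases}c_\alpha b^{-\alpha/2}\ln(1+a/b),&r/\sigma\to\infty,\\ W(a,b),&r=\sigma.\end{cases}$$

*Proof.* For $u\le\sigma$, Eq. (B2) follows from Eq. (B1). Suppose $u>\sigma$, and set
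$$w=|y-x|,\qquad\theta=\ln(4w/u),\qquad S=\inf\{t:|y_t-y|>u/2\}.$$
If $S>\theta$, then $|x_\theta-y|\le3u/4$, so $\tau<\theta$. Thus $\tau\wedge S\le\theta$, and
$$R_\sigma(x,y)=\mathbb E\int_0^{\tau\wedge S}f(y_t)\,dt+\mathbb E\big[R_\sigma(x_S,y_S);\,S<\tau\big].$$
The first term is at most $C\theta(1+u^{-\alpha/2})$ in modulus.

Let $M=\sigma\sup_{t\le\theta}|L_t|$. On $\{S<\tau\}$ we have $M\ge u/2$ and $|v_S|+\operatorname{dist}(y_S,D^c)\le w+3M$. By Eq. (B1) and (F3), the modulus of the second term is at most
$$C\sigma^{-\alpha/2}\,\theta\,(\sigma/u)^\alpha\,\ell(w/\sigma)\le C\theta^2u^{-\alpha/2}\,(\sigma/u)^{\alpha/2}\,\ell(u/\sigma).$$
This proves Eq. (B2).

In (a), and in (b) with $r/\sigma\to\infty$, $\theta$ stays bounded and $u/\sigma\to\infty$. The second term is then $o(u^{-\alpha/2})$, and $M/u\to0$ in probability. On the scale $u$, the trajectory approaches the noiseless one, which crosses the boundary at the time $t_0(x,y)$ or $\ln(1+a/b)$, respectively. Bounded convergence in the first term gives both limits.

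It remains to treat $r=\sigma$. Shift by $\xi$, rescale space by $\sigma$, and use the same $L$ for all $\sigma$. The domains increase to the half-space $\{w\cdot n>0\}$, and the trajectories converge uniformly.

The limiting trajectory crosses the boundary immediately after reaching it. This is clear if its normal velocity is negative. If that velocity is zero, it follows from symmetry and Blumenthal's zero-one law. Hence the exit times converge almost surely, to a finite limit.

By Eq. (7), $\sigma^{\alpha/2}f(y_t)$ converges almost everywhere to $g_f(\xi)$ times the integrand of $W$, including the factor $c_\alpha$. By Eq. (A1), it is bounded in $L^\gamma(dt\otimes\mathbb P)$ on finite time intervals, for $1<\gamma<\min(2,2/\alpha)$. So the integrals up to $\tau$ converge in probability. They are bounded in $L^2$ by Eq. (B1), and therefore their means converge. ∎

Part (a) proves the last assertion of the Theorem.

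## Appendix C: Position at the exit jump

Fix $x_0,y_0\in D$ and put $h=K(y_0,\cdot)$. We use the classical reversal of a path by a Doob transform [18]. Under $\mathbb P_z^h$, let $Z$ be the $h$-transform, started at $z$, of the process $y$ killed on leaving $D$. Set $Z_s=x_0$ after its lifetime, and define
$$X=\int_0^\infty e^{-s}Z_s\,ds\in D.$$

Let $p_t$ be the symmetric transition density of the killed process. Under the measure $\sigma^\alpha dt\,\mathbb P(\,\cdot\,;t<\rho)$, restricted to $t>s_m$, the vector $(y_t,y_{t-s_1},\dots,y_{t-s_m})$ has density
$$p_{s_1}(z,z_1)\cdots p_{s_m-s_{m-1}}(z_{m-1},z_m)\,h(z_m).$$
So the reversed path has the law $h(z)\,dz\,\mathbb P_z^h$. By Eq. (2), $x_t$ corresponds to $X$.

Since $f(y_t)=0$ before $\rho$, we have $R_\sigma(x_0,y_0)=\mathbb E R_\sigma(x_\rho,y_\rho)$. Fact (F2) and the compensation formula for jumps give
$$R_\sigma(x_0,y_0)=\int_Dh(z)J_\sigma(z)\,dz,\qquad J_\sigma(z)=\int_{D^c}\nu(y-z)\,\mathbb E_z^hR_\sigma(X,y)\,dy. \tag{C1}$$

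Choose $a_0\le\delta(y_0)/2$ so small that the normal coordinates $z=\xi+an(\xi)$ are valid for $a\le a_0$.

**Lemma 3.** *(a) For fixed $z\neq y_0$, $X\to z$ in probability as $\sigma\to0$.*

*(b) For $0<\eta<\alpha/2$ and $\delta(z)\le a_0$, $\mathbb E_z^h|X-z|^\eta\le C\sigma^\eta$.*

*(c) For $z=\xi+\sigma an$ with fixed $a>0$, $(X-\xi)/\sigma$ converges in law. The normal component of the limit is distributed as $X_a$.*

*Proof.* Changing $\sigma$ multiplies the speed of $Z$ by $\sigma^\alpha$. Since $Z$ is bounded and right-continuous, (a) follows.

For (b), let $a=\delta(z)$ and $r\le\delta(y_0)/8$. Let $S$ be the exit time from the ball $B(z,r)$. Because $h(z)=\mathbb E_z[h(y_S);S<\rho]$, the process $Z$ leaves this ball before it dies, and
$$\mathbb P_z^h(S\le t)=h(z)^{-1}\,\mathbb E_z\big[h(y_S);\,S\le t,\ S<\rho\big].$$
Put $\mu=\sigma^\alpha r^{-\alpha}\,\mathbb E_z[t\wedge\rho]$.

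Dynkin's formula for a smooth cutoff at scale $r$ gives $\mathbb P_z(S\le t,S<\rho)\le C\mu$. On $B(z,2r)$ we have $h\le C(a+r)^{\alpha/2}$. Exits landing in this ball thus contribute at most $C(a+r)^{\alpha/2}\mu$ to the expectation.

The remaining exits obey the same bound. This follows from the compensation formula, because (F1) and the integrability of $h$ give
$$\int_{|w-z|>2r}h(w)\nu(w-z)\,dw\le C(a+r)^{\alpha/2}r^{-\alpha}.$$

A supporting half-space and (F3) give $\mathbb E_z[t\wedge\rho]\le\min\{t,\,C(a/\sigma)^{\alpha/2}t^{1/2}\}$. Also $h(z)\ge a^{\alpha/2}/C$. Considering $r\ge a$ and $r<a$ separately, we find
$$\mathbb P_z^h\Big(\sup_{s\le t}|Z_s-z|>r\Big)\le C\,(\sigma^\alpha t/r^\alpha)^{1/2}.$$
Since $D$ is bounded, this extends to all $r>0$. Splitting time into unit intervals yields
$$\mathbb E_z^h\Big(\int_m^\infty e^{-s}|Z_s-z|\,ds\Big)^\eta\le C\sigma^\eta\sum_{j\ge m}e^{-\eta j}(j+1)^{\eta/\alpha}. \tag{C2}$$
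The case $m=0$ is (b).

For (c), consider $(Z-z)/\sigma$ on $[0,m]$, on the event that $Z$ is still alive. Its density with respect to the law of $L$ is $h(z+\sigma L_m)\mathbf 1_{\{m<\rho\}}/h(z)$. By Eq. (4), this tends almost surely to
$$(1+L_m\cdot n/a)^{\alpha/2}\,\mathbf 1_{\{\inf_{s\le m}L_s\cdot n>-a\}}.$$
By (F4) the limit has mean one, so Scheffé's lemma gives convergence in total variation. Equation (C2) controls the times beyond $m$ uniformly in $\sigma$. ∎

## Appendix D: Weak-noise asymptotics

*Bounds on $J_\sigma$.* Fix $\eta>0$ with $\alpha/2+\eta<1$. Let $a=\delta(z)\le a_0$ and $u=\delta(y)\le|y-z|$. Equation (B2) implies
$$|R_\sigma(X,y)|\le C\big[1+(\sigma+u)^{-\alpha/2}\big]\Big(\frac{\sigma+|y-z|}{\sigma+u}\Big)^\eta\,\ell\Big(\frac{|X-z|}{\sigma}\Big)^2. \tag{D1}$$
By Lemma 3(b), all moments of the last factor are uniformly bounded.

By Eq. (A1), for $\beta<1$ the average of $(\sigma+u)^{-\beta}$ over a shell $s\le|y-z|<2s$ is at most $C(\sigma+s)^{-\beta}$. Such a shell therefore contributes at most $Cs^{-\alpha}[1+(\sigma+s)^{-\alpha/2}]$ to $|J_\sigma|$. Summing over $s=2^ja$, we get
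$$h(z)\,|J_\sigma(z)|\le Ca^{-\alpha/2}(\sigma+a)^{-\alpha/2}. \tag{D2}$$

For any $z\in D$, Eq. (B2) also gives the $\sigma$-independent bound
$$|R_\sigma(X,y)|\le C(1+u^{-\alpha/2})\,\ell(\operatorname{diam}D/u)^2. \tag{D3}$$
In particular, the region $\delta(z)>a_0$ contributes $O(1)$ to Eq. (C1).

*Limits of $J_\sigma$.* For fixed $z$, Lemmas 2(a) and 3(a), with the domination (D3), give
$$J_\sigma(z)\to\int_{D^c}\nu(y-z)f(y)t_0(z,y)\,dy. \tag{D4}$$

Near the boundary, substitute $y=\xi+rq$, where $r=\sigma$ in Eq. (D5) and $r=a$ in Eq. (D6) below. By Eqs. (D1) and (A1), the rescaled integrands are bounded in $L^\gamma(dq\otimes\mathbb P_z^h)$ on bounded sets of $q$, for some $\gamma>1$. The shell estimate makes the contribution of large $q$ uniformly small. Points with $q\cdot n>0$ eventually lie in $D$ and do not contribute.

We may thus pass to the limit using Lemmas 2(b) and 3, and integrate out the tangential components of $q$. For fixed $a>0$, Lemma 3(c) gives
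$$\sigma^{3\alpha/2}J_\sigma(\xi+\sigma an)\to g_f(\xi)\,A\int_0^\infty\frac{\mathbb E\,W(X_a,b)}{(a+b)^{1+\alpha}}\,db. \tag{D5}$$
If $a\to0$ and $a/\sigma\to\infty$, then $(X-z)/a\to0$ in probability by Lemma 3(b), and
$$a^{3\alpha/2}J_\sigma(\xi+an)\to g_f(\xi)\,Ac_\alpha\int_0^\infty\frac{b^{-\alpha/2}\ln(1+1/b)}{(1+b)^{1+\alpha}}\,db. \tag{D6}$$

*The case $\alpha<1$.* The bound (D2) is at most $Ca^{-\alpha}$, which is integrable. Equation (D4) and dominated convergence in Eq. (C1) give Eq. (8).

*The case $\alpha>1$.* In the boundary strip, put $z=\xi+\sigma an$. The volume element is $\sigma(1+O(\sigma a))\,da\,dS$, and $h(z)\sim k(y_0,\xi)(\sigma a)^{\alpha/2}$. By Eq. (D2), the integrand of $\sigma^{\alpha-1}R_\sigma$ is dominated by $Ca^{-\alpha/2}(1+a)^{-\alpha/2}$. This is integrable because $1<\alpha<2$. The bulk contributes $O(\sigma^{\alpha-1})$, so Eq. (D5) gives Eqs. (10) and (11).

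The same domination, applied to $f_{\mathcal T}$, shows that $\kappa_\alpha<\infty$. Positivity follows from $W>0$.

*The case $\alpha=1$.* Here $Ac_1=1/(2\pi)$. With $s=b/(1+b)$, the integral in Eq. (D6) becomes
$$-\int_0^1\sqrt{\frac{1-s}{s}}\,\ln s\,ds=B\big(\tfrac12,\tfrac32\big)\big[\psi(2)-\psi(\tfrac12)\big]=\frac\pi2(1+\ln4),$$
where $\psi$ is the digamma function.

By Eq. (D2), depths $a<\sigma$ contribute $O(1)$, and $a\,hJ_\sigma$ is bounded. For $\sigma<a<a_0$, put $a=\sigma^s$, so that $|da|/a=\ln(1/\sigma)\,ds$. For every $0<s<1$, Eq. (D6) gives
$$a\,hJ_\sigma\to\frac{1+\ln4}{4}\,g_f(\xi)\,k(y_0,\xi).$$
Bounded convergence in $(s,\xi)$, together with $\Gamma(3/2)^2=\pi/4$, gives Eq. (9). This completes the proof of the Theorem. ∎
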